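\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\mzv}{\mathcal{Z}}
\newcommand{\Zdeg}{\mathrm{Z}^{\deg}}
\newcommand{\eps}{\varepsilon}

\title[From $q$-brackets to Multiple Zeta Values]
{From $q$-brackets to Multiple Zeta Values\\ by one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann and van Ittersum on the
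behaviour as $q\to1$ of the $q$-brackets of polynomial functions on partitions.
Conjugating only the largest parts of a partition turns the $q$-bracket into a
series whose limit can be taken term by term. A single estimate then gives both
the degree and the limit.
\end{abstract}

\maketitle

\section{Introduction}
In this note we simplify the proof of the main theorem of \cite{BI}, which
connects sums over partitions with multiple zeta values. We first recall the
notions needed to state it.

Let $\PP$ be the set of partitions. For $\lambda\in\PP$ write $|\lambda|$ for
its size and $r_m(\lambda)$ for the multiplicity of the part~$m$. Following
Bloch and Okounkov \cite{BO}, a function $f:\PP\to\Q$ has the
\emph{$q$-bracket}
\[
\langle f\rangle_q:=\frac{\sum_{\lambda\in\PP}f(\lambda)\,q^{|\lambda|}}
{\sum_{\lambda\in\PP}q^{|\lambda|}} .
\]
Throughout, $0<q<1$. The \emph{degree} $\deg(f)$ is the infimum of the real
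numbers~$\kappa$ for which $(1-q)^\kappa\langle f\rangle_q$ has a finite limit
as $q\to1$, and we put
\[
\Zdeg(f):=\lim_{q\to1}\,(1-q)^{\deg(f)}\langle f\rangle_q .
\]
Finally, $\mzv_{\le k}$ is the $\Q$-span of the \emph{multiple zeta values}
\[
\zeta(k_1,\dots,k_p):=\sum_{m_1>\dots>m_p>0}\frac1{m_1^{k_1}\cdots m_p^{k_p}}
\qquad(p\ge1,\ k_1\ge2,\ k_i\ge1)
\]
of weight $k_1+\dots+k_p\le k$.

\subsection*{The degree and the limit of a monomial}
Fix integers $r\ge1$ and $d_i,l_i\ge0$ for $i=1,\dots,r$. The function denoted
by $\Psi(\prod_i x_i^{d_i}y_i^{l_i})$ in \cite{BI} is
\begin{equation}\label{eq:f}
f(\lambda):=\sum_{m_1>\dots>m_r>0}\ \sum_{n_1=1}^{r_{m_1}(\lambda)}\cdots
\sum_{n_r=1}^{r_{m_r}(\lambda)}\ \prod_{i=1}^r m_i^{d_i}n_i^{l_i}.
\end{equation}
These functions and the constants span the space of polynomial functions on
partitions. Set
\[
D_j:=\sum_{i\le j}(d_i+1)+\sum_{i>j}(l_i+1)\quad(0\le j\le r),
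\qquad D:=\max_j D_j .
\]

\begin{theorem}[{Bachmann--van Ittersum \cite[Theorem~1.2]{BI}}]\label{thm:main}
The function~\eqref{eq:f} has degree~$D$. If $D_j=D$ for only one index~$j$,
then $\Zdeg(f)$ exists and lies in $\mzv_{\le D}$.
\end{theorem}

The case where $l_1\ge1$ and all $d_i$ vanish is due to Bachmann and K\"uhn
\cite[Section~6]{BK}, and Zudilin \cite[Proposition~1]{Zu} gave the limit when
$l_1>d_1$ and $l_i\ge d_i$ for all~$i$. The only proof of the general statement
known to us is the one in \cite[Section~4.1]{BI}. There the monomial is cut at a
maximizing index~$j$ into two pieces. The limit of the second piece is computed
directly, and that of the first after conjugating partitions. The delicate step
is the return to~$f$. One expands the harmonic product of the two pieces and
shows that all terms other than~$f$ have smaller degree. This is done by
redistributing their exponents, using two comparison inequalities for degrees
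and a prior analysis of the case $r=1$. If the maximum is not unique, a further
argument with an auxiliary function is required.

We keep two ideas of \cite{BI}: the cut at~$j$, and the use of conjugation,
which goes back to Bachmann's partition relation \cite[Theorem~2.3]{B}. Our
observation is that the first~$j$ parts can be conjugated \emph{inside the
series for~$f$ itself}. The exponent of~$q$ keeps its shape, and the two pieces
then interact only through the starting point of one summation. Moving this
starting point neither changes the limit of that sum nor spoils its upper bound.
There are therefore no error terms to classify. The product of functions on
partitions, the comparison inequalities and the separate treatments of $r=1$ and
of a non-unique maximum are all replaced by the one estimate~\eqref{eq:bound}.

Section~\ref{sec:sums} contains three standard lemmas, with proofs, so that
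nothing is taken from \cite{BI} without proof. In Section~\ref{sec:proof} we
prove Theorem~\ref{thm:main}. We then read off the value of $\Zdeg(f)$ and show
that it is finite only if the maximum is unique (Corollary~\ref{cor:value}).

\section{Three elementary sums}\label{sec:sums}

\subsection{Sums over partitions and power sums}
We begin with the well-known expansion of $\langle f\rangle_q$
(cf.~\cite[Section~3.3]{BI}). Up to a constant factor, it is a bi-bracket in the
sense of \cite{B}.

\begin{lemma}\label{lem:bracket}
For $f$ as in~\eqref{eq:f} we have
\begin{equation}\label{eq:bracket}
\langle f\rangle_q=\sum_{\substack{m_1>\dots>m_r>0\\ n_1,\dots,n_r>0}}\
\prod_{i=1}^r m_i^{d_i}n_i^{l_i}\,q^{m_in_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix the $m_i$ and $n_i$. Removing $n_i$ copies of the part $m_i$ for each~$i$ is
a bijection from $\{\lambda\mid r_{m_i}(\lambda)\ge n_i\text{ for all }i\}$
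onto~$\PP$, and it lowers the size by $\sum_i m_in_i$. The indicator function of
this set thus has $q$-bracket $\prod_i q^{m_in_i}$. Now multiply by
$\prod_i m_i^{d_i}n_i^{l_i}$ and sum; all terms are non-negative.
\end{proof}

For integers $b,M\ge0$ and real $x>0$, let
\[
h_{b,M}(x):=x^{b+1}\sum_{v>M}v^b e^{-vx}.
\]
What matters in the next lemma is that neither the limit nor the bound depends
on~$M$.

\begin{lemma}\label{lem:h}
We have $h_{b,M}(x)\to b!$ as $x\to0$. For fixed $b$ and $\eps\ge0$, the
function $x^\eps h_{b,M}(x)$ is bounded uniformly in $x>0$ and $M\ge0$.
\end{lemma}

\begin{proof}
As $\frac1{e^x-1}-\frac1x$ is analytic at~$0$, we have
\[
\sum_{v>0}v^be^{-vx}=\Bigl(-\frac{d}{dx}\Bigr)^{b}\frac1{e^x-1}
=\frac{b!}{x^{b+1}}+O(1)\qquad(x\to0),
\]
and omitting the first $M$ terms only affects the $O(1)$. For the bound, note
that $0\le h_{b,M}\le h_{b,0}$, where $h_{b,0}$ is continuous, bounded near~$0$
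and exponentially small at infinity.
\end{proof}

\subsection{Nested sums with integer exponents}
For $p\ge1$ and $\alpha\in\Z^p$, let
\[
S(\alpha):=\sum_{m_1>\dots>m_p>0}\ \prod_{i=1}^p\frac1{m_i^{\alpha_i+1}},
\qquad w(\alpha):=\sum_{i=1}^p\max(\alpha_i+1,0).
\]
The reduction of such sums to multiple zeta values is known; see Zhao and Zhou
\cite[Section~2.2]{ZZ} and \cite[Lemma~4.9]{BI}. We use the same induction and
keep track of the weight.

\begin{lemma}\label{lem:S}
Let $\delta\in\{0,1\}$, and suppose that all partial sums
$A_s=\alpha_1+\dots+\alpha_s$ \textup($1\le s\le p$\textup) are at
least~$\delta$.
\begin{enumerate}[{\upshape(i)},leftmargin=*]\itemsep3pt
\item For all integers $m_1>\dots>m_p>0$ we have
$\prod_i m_i^{-\alpha_i}\le(m_1\cdots m_p)^{-\delta/p}$.
\item If $\delta=1$, then $S(\alpha)$ converges and lies in
$\mzv_{\le w(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
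Part (i), and with it the convergence in (ii), follows from
\[
\prod_{i=1}^p m_i^{-\alpha_i}
=\Bigl(\frac{m_2}{m_1}\Bigr)^{A_1}\cdots
\Bigl(\frac{m_p}{m_{p-1}}\Bigr)^{A_{p-1}}\Bigl(\frac1{m_p}\Bigr)^{A_p}
\le m_1^{-\delta}.
\]

For (ii) we use induction on~$p$. Note that $\alpha_1\ge1$. If no entry is
negative, then $S(\alpha)$ is a multiple zeta value of weight $w(\alpha)$.
Otherwise $\alpha_s<0$ for some $s\ge2$. Take $B\in\Q[X]$ of degree $-\alpha_s$
with $B(X+1)-B(X)=X^{-\alpha_s-1}$. With $m_{p+1}:=0$, we have
\[
\sum_{m_{s-1}>m_s>m_{s+1}}m_s^{-\alpha_s-1}=B(m_{s-1})-B(m_{s+1}+1)
\]
for all $m_{s-1}>m_{s+1}$. Hence $S(\alpha)$ is a rational linear combination of
series $S(\beta)$, where $\beta\in\Z^{p-1}$ arises by deleting $\alpha_s$ and
lowering one of its neighbours by an integer between $0$ and $-\alpha_s$. This
replaces two adjacent entries by one that is at least their sum. So the partial
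sums of~$\beta$ are again at least~$1$, and in particular each $S(\beta)$
converges. Since $w(\beta)\le w(\alpha)$, the induction hypothesis finishes the
proof.
\end{proof}

\begin{remark}
In \cite[Lemma~4.9]{BI} the weight bound is stated with $\sum_i(\alpha_i+1)$ in
place of $w(\alpha)$. The reduction does not give that bound: for
$\alpha=(4,-3)$ this sum is~$3$, whereas
$S(\alpha)=\frac13\zeta(2)-\frac12\zeta(3)+\frac16\zeta(4)$. The bound
$w(\alpha)$ is enough for Theorem~\ref{thm:main}.
\end{remark}

We will also use the classical inclusion
$\mzv_{\le k}\cdot\mzv_{\le k'}\subset\mzv_{\le k+k'}$, which one obtains by
multiplying two series and sorting the terms by the relative order of the
summation indices (see \cite{H}).

\section{Conjugating the largest parts}\label{sec:proof}

\subsection{The degree and the limit}
Fix any $j$ with $D_j=D$. Put $\delta=1$ if there is no other such index and
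$\delta=0$ otherwise, so that $D_j-D_s\ge\delta$ for all $s\ne j$. The indices
$1,\dots,r$ fall into the two blocks $i\le j$ and $i>j$. If $j=0$ or $j=r$, all
conditions and factors belonging to the empty block are to be omitted. We write
$q=e^{-t}$. Since $(1-q)/t\to1$ as $t\to0$, we may replace $1-q$ by~$t$ in the
definitions of $\deg(f)$ and $\Zdeg(f)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the convention $u_0=u_{r+1}=0$, substitute
\begin{equation}\label{eq:sub}
(m_i,n_i)=\begin{cases}
(v_i+\dots+v_j,\ u_i-u_{i-1}) & i\le j,\\
(u_i,\ v_i) & i>j
\end{cases}
\end{equation}
in~\eqref{eq:bracket}. This is a bijection of $\Z^{2r}$, and
$\sum_i m_in_i=\sum_i u_iv_i=:u\cdot v$. The range of summation becomes
\[
u\in U:=\{0<u_1<\dots<u_j,\ \ u_{j+1}>\dots>u_r>0\},
\qquad v_i>M_i\quad(1\le i\le r),
\]
where $M_j=u_{j+1}$ and $M_i=0$ for $i\ne j$. The monomial
$\prod_i m_i^{d_i}n_i^{l_i}$ becomes
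\[
P(u,v):=\prod_{i\le j}(v_i+\dots+v_j)^{d_i}(u_i-u_{i-1})^{l_i}
\prod_{i>j}u_i^{d_i}v_i^{l_i}
=\sum_{a,b}c_{a,b}\prod_{i=1}^r u_i^{a_i}v_i^{b_i},
\]
which is positive for $u\in U$ and $v\in\R_{>0}^r$. Here $(a,b)$ runs over the
finitely many exponents for which the integer $c_{a,b}$ is non-zero. Each of
them satisfies $\sum_i(b_i+1)=D_j=D$. Writing $\alpha_i=b_i-a_i$, we obtain
$t^D\langle f\rangle_q=\sum_{u\in U}T_u(t)$ with
\[
T_u(t):=t^D\sum_{v_i>M_i}P(u,v)\,e^{-t\,u\cdot v}
=\sum_{a,b}c_{a,b}\prod_{i=1}^r\frac{h_{b_i,M_i}(tu_i)}{u_i^{\alpha_i+1}} .
\]
By Lemma~\ref{lem:h}, each $T_u(t)$ tends, as $t\to0$, to
\begin{equation}\label{eq:L}
L_u:=\sum_{a,b}c_{a,b}\prod_{i=1}^r\frac{b_i!}{u_i^{\alpha_i+1}}
=\int_{\R_{>0}^r}P(u,v)\,e^{-u\cdot v}\,dv\;>\;0 .
\end{equation}

Next, we check that both $(\alpha_j,\dots,\alpha_1)$ and
$(\alpha_{j+1},\dots,\alpha_r)$ have all partial sums at least~$\delta$. Let
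$1\le s\le j$. The factors $(v_i+\dots+v_j)^{d_i}$ with $i\ge s$ involve only
$v_s,\dots,v_j$, so $b_s+\dots+b_j\ge d_s+\dots+d_j$. The variables
$u_s,\dots,u_j$ occur only in the factors $(u_i-u_{i-1})^{l_i}$ with $i\ge s$,
so $a_s+\dots+a_j\le l_s+\dots+l_j$. For $i>j$ we simply have
$\alpha_i=l_i-d_i$. Hence
\[
\sum_{i=s}^j\alpha_i\ge D_j-D_{s-1}\ge\delta\quad(s\le j),\qquad
\sum_{i=j+1}^s\alpha_i=D_j-D_s\ge\delta\quad(s>j).
\]
Applied to each block, Lemma~\ref{lem:S}(i) now gives
$\prod_i u_i^{-\alpha_i}\le(u_1\cdots u_r)^{-\delta/r}$. Together with
Lemma~\ref{lem:h}, this shows that for every $\eps\ge0$ there is a constant
$C_\eps$ such that
\begin{equation}\label{eq:bound}
0\le T_u(t)\le
\frac{C_\eps\,t^{-r\eps}}{(u_1\cdots u_r)^{1+\eps+\delta/r}}
\qquad(u\in U,\ t>0).
\end{equation}

Summing over $u$ gives $\langle f\rangle_q=O(t^{-D-r\eps})$ for every $\eps>0$.
Keeping a single~$u$ gives
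$\liminf_{t\to0}t^D\langle f\rangle_q\ge L_u>0$. Thus
$t^\kappa\langle f\rangle_q$ tends to~$0$ for $\kappa>D$ and to~$\infty$ for
$\kappa<D$, that is, $\deg(f)=D$.

If the maximum is unique, then $\delta=1$, and \eqref{eq:bound} with $\eps=0$ is
a summable bound independent of~$t$. By dominated convergence,
\begin{equation}\label{eq:limit}
\Zdeg(f)=\sum_{u\in U}L_u
=\sum_{a,b}c_{a,b}\,b_1!\cdots b_r!\;
S(\alpha_j,\dots,\alpha_1)\,S(\alpha_{j+1},\dots,\alpha_r).
\end{equation}
By Lemma~\ref{lem:S}(ii) every term on the right lies in $\mzv_{\le D}$, because
\[
\sum_{i=1}^r\max(\alpha_i+1,0)\le\sum_{i=1}^r(b_i+1)=D.\qedhere
\]
\end{proof}

\begin{example}
Let $r=3$, $(d_1,d_2,d_3)=(0,2,0)$ and $(l_1,l_2,l_3)=(1,0,1)$. Then
$(D_0,\dots,D_3)=(5,4,6,5)$, so $j=2$, and \eqref{eq:sub} gives
\[
\langle f\rangle_q=\sum_{\substack{0<u_1<u_2\\ u_3>0}}\
\sum_{\substack{v_1,v_3>0\\ v_2>u_3}}u_1v_2^2v_3\;q^{u_1v_1+u_2v_2+u_3v_3}.
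\]
The degree is $6$, and
\[
\Zdeg(f)=\sum_{\substack{0<u_1<u_2\\ u_3>0}}\frac{2}{u_2^3\,u_3^2}
=2\bigl(\zeta(2)-\zeta(3)\bigr)\,\zeta(2).
\]
\end{example}

\subsection{The value of the limit}
The same computation determines $\Zdeg(f)$ in all cases. This is not needed for
Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:value}
If $j$ is the only index with $D_j=D$, then $\Zdeg(f)$ equals
\begin{equation}\label{eq:value}
\Biggl(\int_{z_1>\dots>z_j>0}\ \prod_{i\le j}
\Bigl(z_i^{d_i}\sum_{n>0}n^{l_i}e^{-nz_i}\Bigr)\,dz\Biggr)
\Biggl(\sum_{u_{j+1}>\dots>u_r>0}\ \prod_{i>j}
\frac{l_i!}{u_i^{\,l_i-d_i+1}}\Biggr).
\end{equation}
If there are several such indices, then $\Zdeg(f)=+\infty$.
\end{corollary}

\begin{proof}
For $i\le j$, put $z_i=v_i+\dots+v_j$ and $n_i=u_i-u_{i-1}$ in the
integral~\eqref{eq:L}. By positivity, $\sum_uL_u$ equals~\eqref{eq:value} for
every maximizing index~$j$. The first claim thus follows from~\eqref{eq:limit}.

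Now let $D_j=D_s=D$ with $j<s$. By Fatou's lemma it suffices to show that the
second factor of~\eqref{eq:value} diverges. Fix $u_i=r+1-i$ for $i>s$, and let
$N\ge r$. There are $\binom N{s-j}$ terms with $2N\ge u_{j+1}>\dots>u_s>N$.
Since $\sum_{i=j+1}^s(l_i-d_i)=0$, each of them is at least $cN^{-(s-j)}$, with
$c>0$ independent of~$N$. So each of the disjoint ranges given by
$N=r,2r,4r,\dots$ contributes at least a fixed positive amount.
\end{proof}

\begin{remark}
Suppose that $l_i=0$ for $i\le j$ and $d_i=0$ for $i>j$, with $d_j\ge1$ and
$l_{j+1}\ge1$. Then $j$ is the unique maximizing index. The sum over
$u_1,\dots,u_j$ in~\eqref{eq:limit} is the series defining the conjugated
multiple zeta value $\xi(d_1,\dots,d_j)$ of \cite[Definition~1.3]{BI}. We
recover the formula
\[
\Zdeg(f)=l_{j+1}!\cdots l_r!\;\xi(d_1,\dots,d_j)\,
\zeta(l_{j+1}+1,\dots,l_r+1),
\]
which is \cite[Corollary~4.10]{BI} up to normalization and underlies the
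construction of bi-multiple zeta values in that paper.
\end{remark}

\end{document}
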